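\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\Law}{Law}
\newcommand{\I}{\mathbf 1}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{innerA}{Assumption}
\newenvironment{Assumption}[1]{\renewcommand\theinnerA{#1}\innerA}{\endinnerA}
\numberwithin{equation}{section}

\title{Ergodic rates from generalized couplings\\ without contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butkovsky, Kulik and Scheutzow derived ergodic rates for Feller processes from a Lyapunov condition, a local coupling condition and a contraction assumption. We remove the contraction assumption. The other two conditions imply convergence to equilibrium exactly when the Lyapunov drift passes an integral test. Together with a Lipschitz bound in the initial point, which may grow exponentially in time, they give explicit rates. We show by examples that these rates are optimal, and apply them to delay equations with locally non-degenerate noise.
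\end{abstract}

\section{Introduction}

Harris' theorem has two inputs: a Lyapunov function, and a set from which two copies of the process can be made to meet with probability at least $\eps$. In infinite dimensions the copies often cannot meet. They can only be brought close, and close copies may separate again. For this reason the weak versions of Harris' theorem \cite{HMS,Bu,DFM,K} have a third input, a distance-like function that the dynamics does not expand.

Butkovsky, Kulik and Scheutzow \cite{BKS} expressed these inputs through generalized couplings. Their main theorem combines a Lyapunov condition having a concave drift $\phi$ with a contraction assumption \textbf{A} and a support assumption \textbf{B1}. For linear $\phi$ only, \textbf{B1} may be replaced by an assumption \textbf{B2}. It says that two copies started in a level set can be brought within distance $R(t)\to0$ at time $t$, with probability $\eps$.

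We determine what remains of this theorem when \textbf{A} is deleted and \textbf{B2} is imposed on a single level set.
\begin{itemize}
\item There is always a unique invariant probability measure (IPM). The transition probabilities converge to it if $\int^\infty dv/(v\phi(v))<\infty$, and for every other $\phi$ they may fail to converge (Theorems~\ref{T:erg} and~\ref{T:opt}).
\item Suppose that the law at time $t$ is $\Lambda(t)$-Lipschitz in the initial point. Under an explicit balance between $R$ and $\Lambda$, we obtain the rate known from the total variation theory \cite{DFG}, up to a time factor arbitrarily close to $1$ (Theorem~\ref{T:rate}).
\item If $R(t)=Ce^{-\lambda t}$, $\Lambda(t)=Ce^{\kappa t}$ and $\phi(v)=v^{p/(p+1)}$, then the optimal rate is
\[
t^{-\min(p,\alpha)},\qquad \alpha=\frac{\log(1/(1-\eps))}{\log(1+\kappa/\lambda)},
\]
with an extra factor $\log t$ when $p=\alpha$ (Theorems~\ref{T:poly} and~\ref{T:opt}).
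\end{itemize}
When \textbf{A} does hold, the same tools strengthen the original theorem. Either \textbf{B1} or \textbf{B2} on one level set suffices for every $\phi$, and there is no loss in the exponent (Theorem~\ref{T:A}).

Let us compare this with earlier work. Durmus, Fort and Moulines \cite{DFM} removed the loss in the exponent for polynomial and logarithmic rates in discrete time, but they assume non-expansion. The bounds in \cite{SAP} require irreducibility or uniform dissipativity. The polynomial mixing criteria of \cite{DO,LLS} need contraction only on average, but they still control the probability that a close pair separates later, whereas \textbf{B2} does not. The closest qualitative result is due to Kulik and Scheutzow \cite[Theorems 1--3]{KS18}. From a pointwise form of \textbf{B2} and the existence of an IPM they derive uniqueness, and convergence in probability with respect to the initial point. Criteria for convergence from every point, such as \cite{LS,GL}, use equicontinuity or eventual continuity. These qualitative results give no rates.

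Our argument never tries to keep a close pair together. If time $s$ remains after a coupling attempt, we make the attempt so long that the distance achieved is still negligible after multiplication by $\Lambda(s)$. The rate is then governed by the number of attempts that fit into $[0,t]$.

Section~\ref{S:main} contains the general theorems. Section~\ref{S:SFDE} treats stochastic functional differential equations (SFDEs), and Section~\ref{S:opt} gives the examples. Consequences of the Lyapunov condition are collected in the Appendix.

\section{Ergodicity and convergence rates without contraction}\label{S:main}

\subsection{Notation and known results}

Let $(E,\rho)$ be a complete separable metric space. Let $P_t(x,\cdot)$ be a \emph{Feller} transition function on $E$, measurable in $(t,x)$. For a lower semicontinuous cost $d$, let $W_d(\mu,\nu)$ be the infimum of $\int d\,d\Gamma$ over couplings $\Gamma$ of $\mu$ and $\nu$. The metric $\W:=W_{\rho\wedge1}$ induces weak convergence. Lipschitz constants of functions refer to $\rho\wedge1$. We fix a \emph{premetric} $\theta\ge\rho\wedge1$, that is, a lower semicontinuous function on $E\times E$ that vanishes exactly on the diagonal. Constants $c,C>0$ may change from line to line.

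Let $\Phi$ be the class of concave functions $\psi\colon\R_+\to\R_+$ that are differentiable on $(0,\infty)$, increase to infinity and satisfy $\psi(0)=0$. For $\psi\in\Phi$ put $H_\psi(v):=\int_1^v du/\psi(u)$ and
\[
G_\psi:=H_\psi^{-1},\qquad w_\psi:=\psi\circ G_\psi=G_\psi',\qquad T_\psi:=G_\psi/w_\psi .
\]
We omit the index when it is clear. The function $G$ is convex, $\log G$ is concave, $G(0)=1$ and $G(t)/t\to\infty$. Since $T'=1-G\psi'(G)/\psi(G)$ and $(\log G)'=1/T$, we have
\begin{equation}\label{T}
0\le T'\le1,\qquad \frac{w(t+u)}{w(t)}\le\frac{G(t+u)}{G(t)}\le e^{u/T(t)},\qquad t,u\ge0.
\end{equation}

Throughout, $V\colon E\to\R_+$ is measurable and satisfies the Lyapunov condition
\begin{equation}\label{Lyap}
P_tV(x)+\int_0^tP_s(\phi\circ V)(x)\,ds\le V(x)+Kt,\qquad t\ge0,\ x\in E,
\end{equation}
with $\phi\in\Phi$ and $K>0$. We fix one level set
\[
B:=\{V\le M_0\},\qquad\text{where }\phi(M_0)>2K.
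\]
The assumptions of \cite{BKS}, written in terms of the values at time $t$, are as follows.

\begin{Assumption}{A}
There are a non-increasing $r$ with $r(t)\to0$ and a locally bounded $L$ such that, for all $x,y\in E$ and $t\ge0$, some random elements $X,Y$ satisfy
\[
\Law X=P_t(x,\cdot),\quad d_{TV}(\Law Y,P_t(y,\cdot))\le L(t)\theta(x,y),\quad \E\theta(X,Y)\le r(t)\theta(x,y).
\]
\end{Assumption}

\begin{Assumption}{B1}
There is $t_0>0$ such that, for each $\eta>0$, some Borel set $D$ satisfies $\inf_{x\in B}P_{t_0}(x,D)>0$ and $\sup_{D\times D}\theta\le\eta$.
\end{Assumption}

\begin{Assumption}{B2}
There are $\eps\in(0,1)$ and a non-increasing $R$ with $R(t)\to0$ such that, for all $x,y\in B$ and $t\ge0$, some random elements $X,Y$ satisfy
\[
\Law X=P_t(x,\cdot),\quad d_{TV}(\Law Y,P_t(y,\cdot))\le1-\eps,\quad \E\theta(X,Y)\le R(t).
\]
\end{Assumption}

Call a measure $\Gamma$ on $E\times E$ a \emph{partial coupling} of $\mu$ and $\nu$ if its marginals are at most $\mu$ and $\nu$. The requirement in \textbf{B2} is equivalent to the existence of a partial coupling of $P_t(x,\cdot)$ and $P_t(y,\cdot)$ with
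\begin{equation}\label{partial}
\Gamma(E\times E)=\eps,\qquad \int\theta\,d\Gamma\le R(t).
\end{equation}
Indeed, the coupling and gluing lemmas give $Z$ with law $P_t(y,\cdot)$ and $\P(Z=Y)\ge\eps$. Restrict the law of $(X,Z)$ to this event and scale it down to mass $\eps$. Conversely, given $\Gamma$, put $Y=X$ on the remaining mass.

\begin{Proposition}[{\cite[Theorems 2.5 and 2.6]{BKS}}]\label{P:BKS}
Let \textbf{A} hold. Suppose that \textbf{B1} holds on all level sets of $V$ with the same $t_0$, or that $\phi$ is linear and \textbf{B2} holds on $\{\phi(V)\le4K\}$. Then there is a unique IPM $\pi$, and for each $\delta\in(0,1)$
\begin{equation}\label{old}
\W(P_t(x,\cdot),\pi)\le C\,\frac{1+\phi(V(x))^\delta}{w_\phi(ct)^\delta},\qquad t\ge0,\ x\in E.
\end{equation}
\end{Proposition}

\subsection{Main results}

We begin with what \textbf{B2} gives by itself. The relevant integral test is
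\begin{equation}\label{test}
\int_1^\infty\frac{dv}{v\phi(v)}=\int_0^\infty\frac{du}{G_\phi(u)}<\infty .
\end{equation}

\begin{Theorem}\label{T:erg}
{\rm(i)} If \textbf{B2} holds, then there is a unique IPM $\pi$.

{\rm(ii)} If \textbf{B2} and \eqref{test} hold, then $\W(P_t(x,\cdot),\pi)\to0$ uniformly on each level set of $V$.

{\rm(iii)} Conversely, such convergence implies \textbf{B2} with $\theta=\rho\wedge1$.
\end{Theorem}

Both this theorem and the rates rest on one inequality.

\begin{Lemma}\label{L:key}
Let \textbf{B2} hold. There is a function $q(m)=C/G_\phi(cm)$ with the following property. Let $F$ and $g\ge0$ be bounded and measurable, let $a,L\ge0$, and suppose that
\[
|F(x)-F(y)|\le\min\{L\theta(x,y),\ a+g(x)+g(y)\},\qquad x,y\in E.
\]
Then for all $\ell,m\ge0$, $t=\ell+m$ and $x,y\in E$,
\[
|P_tF(x)-P_tF(y)|\le(1-\eps)a+LR(\ell)+a\,q(m)(V(x)+V(y))+P_tg(x)+P_tg(y).
\]
\end{Lemma}

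\begin{proof}
Let $x,y\in B$ and $u\ge\ell$. Complete the partial coupling \eqref{partial} at time $u$ to a coupling. Using the first bound for $F$ on $\Gamma$ and the second on the remainder, we get
\[
|P_uF(x)-P_uF(y)|\le LR(\ell)+(1-\eps)a+P_ug(x)+P_ug(y).
\]
For arbitrary $x,y$ the same holds with $a$ in place of the first two terms.

Since $\phi(M_0)>2K$, Lemma~\ref{L:A}(iii) applies, for small $h$, to two independent chains $X_n,Y_n$ with kernel $P_h$. Let $\tau$ be their entrance time to $B\times B$ and $\nu:=\tau\wedge\lfloor m/h\rfloor$. Optional stopping gives $P_tF(x)=\E P_{t-h\nu}F(X_\nu)$, and likewise for $y$ and for $g$. Apply the two bounds above at $(X_\nu,Y_\nu)$ with $u=t-h\nu$. The second one is needed only on $\{h\tau>m\}$, which has probability at most $q(m)(V(x)+V(y))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:erg}]
Put $e_t(x,y):=1\wedge\bigl(R(t/2)+q(t/2)(V(x)+V(y))\bigr)$. It tends to $0$ uniformly for $x,y$ in a level set. An $L$-Lipschitz function $F$ has $\operatorname{osc}F\le L$, so Lemma~\ref{L:key} with $g=0$ gives
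\begin{equation}\label{osc}
|P_tF(x)-P_tF(y)|\le(1-\eps)\operatorname{osc}F+L\,e_t(x,y).
\end{equation}

(i) Two distinct IPMs yield two mutually singular ones, $\mu$ and $\nu$, by the Jordan decomposition of their difference. Choose a Lipschitz $F\colon E\to[0,1]$ with $\mu(F)-\nu(F)>1-\eps$. Integrating \eqref{osc} against $\mu\otimes\nu$ and letting $t\to\infty$ gives a contradiction.

Existence is proved in the spirit of the lower bound technique \cite{LS}. Take a dense sequence $(z_i)$ and embed $E$ homeomorphically into $[0,1]^{\mathbb N}$ by $x\mapsto(\rho(x,z_i)\wedge1)_i$. Let $\bar E$ be the closure of the image. If $\xi\in\bar E$ has $\inf_i\xi_i=0$, then every sequence in $E$ tending to $\xi$ is $\rho$-Cauchy. Hence $E=\{\xi\in\bar E:\inf_i\xi_i=0\}$.

Fix $x$ and put $\mu_n:=n^{-1}\int_0^nP_s(x,\cdot)\,ds$. Along a subsequence, $\mu_n\to\bar\mu$ weakly on $\bar E$. By \eqref{Lyap}, $\mu_n(\phi(V))\le V(x)+K$. So for each $j\ge1$ there is $t_j$ with $j\int e_{t_j}(x,y)\mu_n(dy)\le\eps/4$ for all $n$. Let
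\[
F_j(\xi):=\max_{i\le k_j}(1-j\xi_i)_+,
\]
with $k_j$ so large that $P_{t_j}F_j(x)\ge1-\eps/4$. This function is continuous on $\bar E$ and $j$-Lipschitz on $E$. By \eqref{osc}, $\mu_n(P_{t_j}F_j)\ge\eps/2$. Since $d_{TV}(\mu_nP_t,\mu_n)\le t/n$, we obtain $\bar\mu(F_j>0)\ge\eps/2$. A point at which infinitely many $F_j$ are positive lies in $E$. Thus $\mu:=\bar\mu|_E$ has mass at least $\eps/2$.

For $0\le f\in C(\bar E)$ let $u(\xi):=\liminf_{E\ni y\to\xi}P_tf(y)$. This function is nonnegative and lower semicontinuous, and it equals $P_tf$ on $E$ by the Feller property. Along the subsequence,
\[
\mu(P_tf)\le\bar\mu(u)\le\liminf_n\mu_n(P_tf)=\bar\mu(f).
\]
So $\mu P_t\le\bar\mu$, and hence $\mu P_t\le\mu$. The two masses agree, so $\mu/\mu(E)$ is an IPM.

(ii) Let $f$ be continuous with $|f|\le1$ and $\pi(f)=0$. We first show that $P_tf\to0$ in $L^1(\pi)$; compare \cite[Theorem 2]{KS18}. Let $\|\cdot\|_2$ be the norm of $L^2(\pi)$ and fix $\eta>0$. Since $\|P_sf\|_2$ is non-increasing, for large $s$ the function $F=P_sf$ satisfies $\|F\|_2^2-\|P_tF\|_2^2\le\eta^2$ for all $t$. The left side is the $\pi$-average of the variance of $F$ under $P_t(x,\cdot)$. Choose $\tilde F$, Lipschitz with some constant $L$, such that $\|F-\tilde F\|_2\le\eta$. Its standard deviation $v_t(x)$ under $P_t(x,\cdot)$ then satisfies $\|v_t\|_2\le2\eta$.

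Given $x,y,t$, truncate $\tilde F$ to the interval with endpoints $P_t\tilde F(x)$ and $P_t\tilde F(y)$. This changes the two means by at most $v_t(x)$ and $v_t(y)$. Applying \eqref{osc} to the truncated function gives
\[
\eps|P_t\tilde F(x)-P_t\tilde F(y)|\le v_t(x)+v_t(y)+L\,e_t(x,y).
\]
Integration against $\pi\otimes\pi$ yields $\limsup_t\pi(|P_tf|)\le4\eta/\eps+2\eta$, which proves the claim.

Now put $\mathcal L(F):=\sup_M\limsup_{t\to\infty}\sup_{V(x)\le M}P_tF(x)$. This functional is monotone and sublinear, and $\mathcal L(P_sF)=\mathcal L(F)$. By \eqref{osc}, $\mathcal L(F)\le\pi(F)+1-\eps$ for Lipschitz $F\colon E\to[0,1]$. Approximation from above extends this to indicators of closed sets. By Lemma~\ref{L:A}(i) and \eqref{test}, the function $g_\sigma=1\wedge(V/G_\phi(\sigma))$ has $\mathcal L(g_\sigma)\le\eta$ for large $\sigma$.

Suppose that $a:=\mathcal L(f)>0$. For large $s$ we have $P_sf\le a+\eta$ on $\{V\le G_\phi(\sigma)\}$, and the closed set $A:=\{P_sf\ge\eta\}$ has $\pi(A)\le\eta$. Then $P_sf\le\eta+a\I_A+g_\sigma$ everywhere, so
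\[
a\le2\eta+a(\eta+1-\eps).
\]
This is false for small $\eta$. Hence $\mathcal L(\pm f)\le0$. It follows that $P_{t_n}(x_n,\cdot)\to\pi$ weakly whenever $t_n\to\infty$ and $V(x_n)$ is bounded, which is (ii).

(iii) Use optimal couplings and $R(t):=2\sup_{s\ge t}\sup_{x\in B}\W(P_s(x,\cdot),\pi)$.
\end{proof}

To obtain a rate we quantify the Feller property.

\begin{Assumption}{C}
There is a non-decreasing $\Lambda\colon\R_+\to[1,\infty)$ such that
\[
\W(P_t(x,\cdot),P_t(y,\cdot))\le\Lambda(t)\theta(x,y),\qquad t\ge0,\ x,y\in E.
\]
\end{Assumption}

For an equation with Lipschitz coefficients, \textbf{C} with $\Lambda(t)=Ce^{\kappa t}$ is just the Gronwall estimate. Assumption \textbf{A} implies \textbf{C} with $\Lambda(t)=1+\sup_{s\le t}(r(s)+L(s))$.

\begin{Theorem}\label{T:rate}
Let \textbf{B2} and \textbf{C} hold. Let $\psi\in\Phi$ satisfy $\sup(\psi-\phi)<\infty$ and $\psi(v)=o(v)$, and let $G,w,T$ correspond to $\psi$. Suppose that for some $\beta>0$ and $\gamma\in(0,1)$
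\begin{equation}\label{balance}
\limsup_{t\to\infty}\frac{w(t+\beta T(t))}{w(t)}<\frac1{1-\eps},\qquad
\sup_{t\ge0}\,w(t)\,\Lambda(t/\gamma)\,R(\beta T(t))<\infty .
\end{equation}
Then
\begin{equation}\label{new}
\W(P_t(x,\cdot),\pi)\le C\Bigl(\frac{V(x)}{G(\gamma t)}+\frac1{w(\gamma t)}\Bigr),\qquad t\ge0,\ x\in E.
\end{equation}
\end{Theorem}

By \eqref{T}, the first condition in \eqref{balance} holds for every $\beta<\log(1/(1-\eps))$. Since $\W\le1$ and $1\wedge(v/M)\le\phi(v)/\phi(M)$, the bound \eqref{new} with $\psi=\phi$ implies \eqref{old} for all $\delta\in(0,1]$, including $\delta=1$.

\begin{Theorem}\label{T:poly}
Let \textbf{B2} and \textbf{C} hold with $R(t)=Ce^{-\lambda t}$ and $\Lambda(t)=Ce^{\kappa t}$, where $\lambda,\kappa>0$. Suppose that $\phi(v)\ge cv^{p/(p+1)}$ for large $v$, where $p>0$. Put $Q:=1+\kappa/\lambda$ and define $\alpha$ by $Q^{-\alpha}=1-\eps$. Then for $t\ge2$ and $x\in E$,
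\[
\W(P_t(x,\cdot),\pi)\le C\bigl(V(x)t^{-p-1}+D(t)\bigr),\qquad
D(t):=\begin{cases}t^{-p},&p<\alpha,\\ t^{-\alpha}\log t,&p=\alpha,\\ t^{-\alpha},&p>\alpha.\end{cases}
\]
\end{Theorem}

The two proofs differ only in the schedule of coupling attempts. In the next lemma, attempt $j$ spends time $m_j$ on returning to $B$ and time $\ell_j$ on coupling, after which time $s_j$ remains.

\begin{Lemma}\label{L:rec}
Let \textbf{B2} and \textbf{C} hold. Let $\psi\in\Phi$ have $K_\psi:=K+\sup(\psi-\phi)<\infty$, and write $G=G_\psi$, $w=w_\psi$. Let $\gamma\in(0,1)$. Suppose that positive sequences satisfy $s_{j+1}=s_j+\ell_j+m_j$, $\sigma_j=\gamma s_j$ and, for $j\ge0$,
\begin{align}
a_{j+1}&\ge(1-\eps)a_j+\Lambda(s_j)R(\ell_j)+2K_\psi\frac{\ell_j+m_j}{G(\sigma_j)},\label{r1}\\
a_jq(m_j)&\le\frac1{G(\sigma_{j+1})}-\frac1{G(\sigma_j+\ell_j+m_j)}.\label{r2}
\end{align}
Then, with $C$ independent of $j$, $t$ and $x$,
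\[
\W(P_t(x,\cdot),\pi)\le C\Bigl(a_{j+1}+\frac{V(x)}{G(\gamma t)}+\frac1{w(\gamma t)}\Bigr),\qquad t\in[s_j,s_{j+1}].
\]
\end{Lemma}

\begin{proof}
Condition \eqref{Lyap} holds with $\psi$ and $K_\psi$, so Lemma~\ref{L:A} applies to $g_\sigma=1\wedge(V/G(\sigma))$. Fix $f$ with Lipschitz constant $1\wedge a_0$. We claim that
\begin{equation}\label{ind}
|P_{s_j}f(x)-P_{s_j}f(y)|\le a_j+g_{\sigma_j}(x)+g_{\sigma_j}(y),\qquad x,y\in E.
\end{equation}
This is clear for $j=0$. Given \eqref{ind}, apply Lemma~\ref{L:key} to $F=P_{s_j}f$ with $L=\Lambda(s_j)$ and $g=g_{\sigma_j}$. By Lemma~\ref{L:A}(i), \eqref{r1} and \eqref{r2},
\[
|P_{s_{j+1}}f(x)-P_{s_{j+1}}f(y)|\le a_{j+1}+\frac{V(x)+V(y)}{G(\sigma_{j+1})}.
\]
The left side is also at most $1$, so \eqref{ind} holds for $j+1$.

For $t\in[s_j,s_{j+1}]$ we have $\sigma_j+t-s_j\ge\gamma t$. Thus \eqref{ind}, Lemma~\ref{L:A}(i) and \eqref{r1} give
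\[
|P_tf(x)-P_tf(y)|\le a_j+a_{j+1}+g_{\gamma t}(x)+g_{\gamma t}(y).
\]
Here $a_j\le a_{j+1}/(1-\eps)$. Integrate in $y$ against $\pi$, and use Lemma~\ref{L:A}(ii) and the Kantorovich--Rubinstein duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rate}]
Let $\sigma_0$ be large. Write $T_j:=T(\sigma_j)$ and put
\[
\ell_j:=\beta T_j,\quad m_j:=(1/\gamma-1)\ell_j,\quad\sigma_{j+1}:=\sigma_j+\ell_j,\quad s_j:=\sigma_j/\gamma,\quad a_j:=A/w(\sigma_j).
\]
By the first condition in \eqref{balance}, there is $\eps'<\eps$ such that $a_{j+1}\ge(1-\eps')a_j$ once $\sigma_0$ is large. By the second, the last two terms of \eqref{r1} add up to at most $C_1/w(\sigma_j)$, with $C_1$ independent of $\sigma_0$. Hence \eqref{r1} holds with $A:=C_1/(\eps-\eps')$.

The right side of \eqref{r2} equals $\int_{\sigma_{j+1}}^{\sigma_{j+1}+m_j}du/(G(u)T(u))$. On this interval \eqref{T} gives $G(u)\le e^{\beta/\gamma}G(\sigma_j)$ and $T(u)\le(1+\beta/\gamma)T_j$. So the right side is at least $c/G(\sigma_j)$. The left side is $AT_jq(m_j)/G(\sigma_j)$. Now $T(t)\to\infty$ because $\psi(v)=o(v)$, and $mq(m)\to0$ as $m\to\infty$. Therefore \eqref{r2} holds for large $\sigma_0$. Lemma~\ref{L:rec} gives \eqref{new} for $t\ge s_0$, and for smaller $t$ we enlarge $C$.
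\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
Take $\psi(v)=cv^{p/(p+1)}$ and $\gamma=1/2$. Then $G(t)=(1+c't)^{p+1}$ and $q(m)\le Cm^{-p-1}$. Choose $\eta\in(0,1)$ with $\min(p,\alpha)+\eta(p+1)>p+1$. For $s_0\ge2$ put
\[
\ell_j:=(\kappa/\lambda)s_j+s_j^\eta,\qquad m_j:=s_j^\eta,\qquad\text{so that}\quad s_{j+1}=Qs_j+2s_j^\eta .
\]
The constants below do not depend on $s_0$. We have $s_j\ge s_0Q^j$, so $\sum_js_j^{\eta-1}\le C$ and $s_j\le Cs_0Q^j$. The last two terms of \eqref{r1} add up to at most $C_1s_j^{-p}$. Thus \eqref{r1} holds for $a_0:=s_0^{-p}$ and $a_{j+1}:=Q^{-\alpha}a_j+C_1s_j^{-p}$. Moreover,
\[
a_j\le Cs_0^{-p}\sum_{i=0}^jQ^{-\alpha(j-i)-pi}\le CD(s_j).
\]
Since $\sigma_j+\ell_j+m_j\ge(1-\frac1{2Q})s_{j+1}$ and $\sigma_{j+1}=s_{j+1}/2$, the right side of \eqref{r2} is at least $cs_j^{-p-1}$. The left side is at most $CD(s_j)s_j^{-\eta(p+1)}$. By the choice of $\eta$, \eqref{r2} holds for large $s_0$, and Lemma~\ref{L:rec} applies.
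\end{proof}

Finally we return to the contracting case. The following theorem contains both cases of Proposition~\ref{P:BKS}. Its proof counts visits to a level set, as in \cite{DFM}.

\begin{Theorem}\label{T:A}
Let \textbf{A} hold, and let \textbf{B1} or \textbf{B2} hold on the single set $B$. Then there is a unique IPM, and \eqref{new} holds with $\psi=\phi$ and some $\gamma>0$.
\end{Theorem}

\begin{proof}
Choose $t_*>0$ with $r(t_*)\le1/3$. Put $N:=1\vee2\sup_{[t_*,2t_*]}L$ and $d(x,y):=N\theta(x,y)\wedge N\theta(y,x)\wedge1$. Write $\Delta_t(x,y):=W_d(P_t(x,\cdot),P_t(y,\cdot))$. By \cite[Theorem 2.3]{BKS} and its proof:
\begin{itemize}
\item for $t\in[t_*,2t_*]$ we have $\Delta_t\le d$, and $\Delta_t\le\frac56d$ where $d<1$;
\item there are $t_0,\eps_0>0$ with $\Delta_{t_0}\le1-\eps_0$ on $B\times B$.
\end{itemize}
For Feller kernels, optimal couplings can be chosen measurably in $(x,y)$ \cite[Section 4]{KS18}. They can therefore be composed, and the first property extends to all $t\ge t_*$.

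Let $B'$ be a level set so large that Lemma~\ref{L:A}(iii) applies to it with $h=t_*$. By the same lemma with a small step, independent copies started in $B'\times B'$ enter $B\times B$ before some fixed time $m$ with probability at least $1/2$. Hence for $t_1:=m+t_0+t_*$,
\[
\Delta_{t_1}\le\varkappa d\quad\text{on }B'\times B',\qquad\varkappa:=\max(5/6,\,1-\eps_0/2).
\]
Run a coupling that makes an optimal step of length $t_1$ from $B'\times B'$, and of length $t_*$ from elsewhere. Let $S_0<S_1<\dots$ be its visit times to $B'\times B'$. The expectation of $d$ at time $S_k$ is at most $\varkappa^k$. For $t\ge2t_1$, stop at $S_k$ or at the first step time after $t-2t_1$, whichever is earlier. At least $t_*$ then remains, so
\[
\Delta_t(x,y)\le\varkappa^k+\P(S_k>t-2t_1).
\]

Put $\xi_i:=S_i-S_{i-1}$. With $\hat G(u):=G_\phi(cu)$, Lemma~\ref{L:A}(iii) gives
\[
\P(S_0>u)\le C(V(x)+V(y))/\hat G(u),\qquad \P(\xi_i>u\mid\mathcal F_{S_{i-1}})\le C/\hat G(u).
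\]
In particular $\E[\hat G(\xi_i)^{1/2}\mid\mathcal F_{S_{i-1}}]\le C_1$. Concavity of $\log\hat G$ gives $\hat G(\xi)\ge\hat G(u)^{\xi/u}$ for $\xi\le u$. Applying Markov's inequality to $\prod_{i\le k}\hat G(\xi_i)^{1/2}$, we find
\[
\P(S_k>(n+1)u)\le C\,\frac{V(x)+V(y)+k}{\hat G(u)}+C_1^k\,\hat G(u)^{-n/2}.
\]
Take $k:=\lceil\log\hat G(u)/\log(1/\varkappa)\rceil\le C(1+u)$, let $n$ be a large constant, and let $t=(n+1)u+2t_1$. Then $\Delta_t(x,y)\le C(V(x)+V(y)+1+u)/\hat G(u)$. Convexity gives $G_\phi(2s)\ge s\,w_\phi(s)$, so for some $\gamma>0$
\[
\W(P_t(x,\cdot),P_t(y,\cdot))\le C\bigl(g_{\gamma t}(x)+g_{\gamma t}(y)+1/w_\phi(\gamma t)\bigr),\qquad t\ge0,
\]
where $g_\sigma=1\wedge(V/G_\phi(\sigma))$. Thus \textbf{B2} holds for the premetric $\rho\wedge1$, and Theorem~\ref{T:erg}(i) provides $\pi$. Integrate in $y$ against $\pi$ and use Lemma~\ref{L:A}(ii).
\end{proof}

\section{Application: SFDEs with locally non-degenerate noise}\label{S:SFDE}

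Fix a delay $r>0$ and let $E=C([-r,0],\R^d)$ with the supremum norm $\|\cdot\|$. Write $X_t:=X(t+\cdot)\in E$ and consider
\begin{equation}\label{SFDE}
dX(t)=f(X_t)\,dt+\Sigma(X_t)\,dW(t),
\end{equation}
where $W$ is a finite-dimensional Brownian motion. As in \cite[Section 3]{BKS}, $f$ is continuous and bounded on bounded sets, and
\[
\langle f(x)-f(y),x(0)-y(0)\rangle_++|\Sigma(x)-\Sigma(y)|^2\le C\|x-y\|^2 .
\]
Then \eqref{SFDE} has a unique strong solution \cite{RS}, which is a Feller process. Theorem~3.1 of \cite{BKS} requires a right inverse $\Sigma^{-1}$ that is bounded on all of $E$. We only assume that $\Sigma$ has a measurable right inverse that is \emph{bounded on bounded sets}. The noise may thus degenerate arbitrarily fast at infinity.

\begin{Theorem}\label{T:SFDE}
Let $V$ satisfy \eqref{Lyap}, where $\phi$ satisfies \eqref{test} and $\phi(v)=o(v/\log\log v)$. Assume one of the following:
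\begin{itemize}
\item[\rm(i)] $V(x)\to\infty$ as $\|x\|\to\infty$;
\item[\rm(ii)] $V(x)\to\infty$ as $|x(0)|\to\infty$, and $\langle f(x),x(0)\rangle_++|\Sigma(x)|^2\le C(1+|x(0)|^2)$.
\end{itemize}
Then \eqref{SFDE} has a unique IPM, and \eqref{new} holds with $\psi=\phi$ for every $\gamma\in(0,1)$.
\end{Theorem}

This covers all polynomial and stretched exponential rates, though not the exponential one. The main step is to check \textbf{B2} for $\theta(x,y)=\|x-y\|\wedge1$. We use the feedback control of \cite{HMS}, with a gain that grows as the distance shrinks, as in \cite{KS20}. It is switched on only while the solution is in a bounded set.

\begin{Lemma}\label{L:SFDE}
Under these assumptions, \textbf{B2} holds with $R(t)=C\exp(-e^{ct})$.
\end{Lemma}

\begin{proof}
Put $h:=3r$ and enlarge $B$ so that Lemma~\ref{L:A}(iii) applies with this $h$. Under (i) or (ii), the Burkholder--Davis--Gundy (BDG) and Gronwall inequalities bound $\E\sup_{0\le t\le h}|X(t)|^2$ uniformly over initial points in $B$. So there is $M$ such that
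\begin{equation}\label{M}
\P\bigl(\|X_t\|<M\text{ for all }t\in[r,h]\bigr)\ge15/16\qquad\text{if }X_0\in B.
\end{equation}

\emph{Step 1: one block.} Let $Y$ solve \eqref{SFDE} with the same $W$ and the extra drift $\lambda Z(t)\I(r\le t<\zeta)$. Here $Z:=X-Y$, $\lambda\ge0$, and $\zeta\in[r,h]$ is a stopping time. We claim that
\begin{equation}\label{block}
\E\sup_{t\le h}\|Z_t\|^{16}\le C\|Z_0\|^{16},\qquad \E\|Z_h\|^2\I(\zeta=h)\le C\lambda^{-1/4}\|Z_0\|^2\quad(\lambda\ge1),
\end{equation}
with $C$ independent of $\lambda$ and $\zeta$. By It\^o's formula,
\[
d|Z(t)|^2\le\bigl(C\|Z_t\|^2-2\lambda|Z(t)|^2\I(r\le t<\zeta)\bigr)dt+dN_t,\qquad d\langle N\rangle_t\le C\|Z_t\|^4dt,
\]
where $N$ is a local martingale. Dropping the negative term and applying the BDG and Gronwall inequalities gives the first bound. It yields $\E|N_t-N_u|^8\le C|t-u|^4\|Z_0\|^{16}$. By Kolmogorov's criterion, the $\frac14$-H\"older seminorm $[N]$ on $[0,h]$ satisfies $\E[N]\le C\|Z_0\|^2$. On $\{\zeta=h\}$ and for $t\in[2r,3r]$,
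\[
|Z(t)|^2\le(e^{-2\lambda r}+C/\lambda)\sup_{u\le h}\|Z_u\|^2+\int_r^te^{-2\lambda(t-u)}dN_u .
\]
The last integral equals $e^{-2\lambda(t-r)}(N_t-N_r)+2\lambda\int_r^te^{-2\lambda(t-u)}(N_t-N_u)\,du$, which is at most $C\lambda^{-1/4}[N]$. This proves \eqref{block}. The same proof works on $[r,h]$, conditionally on $\mathcal F_r$ and with $Z_r$ in place of $Z_0$.

\emph{Step 2: good blocks.} Let $X_0\in B$. Call $n\ge1$ \emph{good} if $X_{nh}\in B$ and $\|X_t\|<M$ for $t\in[nh+r,nh+h]$. Apply Lemma~\ref{L:A}(iii) to two identical copies. It shows that the gaps between visits of $(X_{nh})_n$ to $B$ have conditional tails at most $C/G_\phi(ck)$, which is summable in $k$ by \eqref{test}. So the gaps are stochastically dominated by i.i.d.\ integrable variables. By \eqref{M}, each visit is good with conditional probability at least $15/16$. The strong law of large numbers now gives $c_0,n_0>0$, independent of $X_0\in B$, such that
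\[
\Omega_0:=\{\text{for all $n$, at least $c_0n-n_0$ of the indices $1,\dots,n-1$ are good}\}
\]
has probability at least $15/16$.

\emph{Step 3: the control.} Put $a:=1/32$ and choose $b\in(0,a]$ with $\varrho:=(1+a)^{c_0}(1-b)>1$. Given $\eta_1\in(0,1)$, let $\eta_{n+1}:=\eta_n^{1+a}$ if $n$ is good, and $\eta_{n+1}:=\eta_n^{1-b}$ otherwise. Then $\eta_n$ is $\mathcal F_{nh}$-measurable, and on $\Omega_0$
\[
\eta_n\le\bar\eta_n:=\eta_1^{(1+a)^{-n_0}\varrho^n}.
\]
Let $X_0=x$ and $Y_0=y$ lie in $B$. On the block $[nh,nh+h]$, $n\ge1$, use the control of Step~1 with gain $\lambda_n:=\eta_n^{-1/2}\I(\eta_n\le\bar\eta_n)$. Switch it off at the first $t\ge nh+r$ with $\|X_t\|\ge M$ or $\|Z_t\|\ge\eta_n^{1-b}$. On $[0,h]$ use a constant gain $\lambda_0$, and a constant $M_1$ in place of $\eta_n^{1-b}$.

Say that block $n\ge1$ \emph{fails} if $\|Z_{nh}\|\le\eta_n\le\bar\eta_n$, and yet $\|Z_t\|$ reaches $\eta_n^{1-b}$ in the block or $\|Z_{nh+h}\|>\eta_{n+1}$. If only the latter happens, then $n$ is good and the control stays on to the end of the block. By \eqref{block}, the probability of failure is at most
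\[
C\bar\eta_n^{16b}+C\bar\eta_n^{1/8-2a}\le C\bar\eta_n^{\,b}.
\]
Fix $\eta_1$ so small that these bounds sum to at most $1/16$. By \eqref{M}, $\P(\|Z_r\|\le2M)\ge14/16$. Using Step~1 on $[r,h]$, choose $M_1$ and then $\lambda_0$ so that $\P(\|Z_h\|\le\eta_1)\ge12/16$. Induction on $n$ now shows that the event
\[
A:=\{\|Z_t\|\le\bar\eta_n^{1-b}\text{ for all $n\ge1$ and $t\in[nh,nh+h]$}\}
\]
has probability at least $1/2$.

\emph{Step 4: change of measure.} Let $u(t)$ be $\Sigma^{-1}(Y_t)$ times the extra drift. While the control is on, $Y_t$ stays in a fixed bounded set. Hence
\[
\int_0^\infty|u(t)|^2dt\le C\Bigl(\lambda_0^2M_1^2+\sum_n\bar\eta_n^{1-2b}\Bigr)=:J<\infty .
\]
Put $\mathcal E:=\exp(-\int_0^\infty u\,dW-\frac12\int_0^\infty|u|^2dt)$. Then $\E\mathcal E=1$ and $\E\mathcal E^{-1}\le e^J$. By Girsanov's theorem and uniqueness in law, $Y_t$ has law $P_t(y,\cdot)$ under $\mathcal E\,d\P$. So the image of $(1\wedge\mathcal E)\I_A\,d\P$ under $(X_t,Y_t)$ is a partial coupling of $P_t(x,\cdot)$ and $P_t(y,\cdot)$. By the Cauchy--Schwarz inequality its mass is at least
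\[
\frac{\P(A)^2}{\E(1\vee\mathcal E^{-1})}\ge\frac1{4(1+e^J)}=:\eps .
\]
On $A$ we have $\theta(X_t,Y_t)\le C\exp(-e^{ct})$. Scaling the mass down to $\eps$ gives \eqref{partial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:SFDE}]
Iterating \eqref{block} with $\lambda=0$ gives \textbf{C} with $\Lambda(t)=Ce^{\kappa t}$. The assumption on $\phi$ means that $T/\log\log G\to\infty$. Also $\log G(t)=\int_0^tdu/T(u)\ge t/T(t)$. Together these give $T(t)/\log t\to\infty$. By Lemma~\ref{L:SFDE}, $R(\beta T(t))\le Ce^{-t^2}$ for each $\beta>0$. Since $w$ grows at most exponentially, \eqref{balance} holds for small $\beta$ and every $\gamma\in(0,1)$. Apply Theorems~\ref{T:erg} and~\ref{T:rate}.
\end{proof}

\section{Optimality}\label{S:opt}

The three parts of the next theorem match Theorems~\ref{T:erg}, \ref{T:poly} and~\ref{T:rate}, respectively.

\begin{Theorem}\label{T:opt}
Fix $\eps\in(0,1)$. In each of the following cases there is a Feller transition function on a compact metric space that satisfies \eqref{Lyap}, satisfies \textbf{B2} with this $\eps$ on every level set, and has the stated properties.
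\begin{itemize}
\item[\rm(i)] Let $\phi\in\Phi$ violate \eqref{test}. One can have $\theta=\rho$, with $P_t(x,\cdot)$ not converging to $\pi$ for some $x$.
\item[\rm(ii)] Let $p,\lambda,\kappa>0$ and $\phi(v)=v^{p/(p+1)}$. One can have $\theta=\rho$, all the assumptions of Theorem~\ref{T:poly}, and $\sup_{V(x)=0}\W(P_t(x,\cdot),\pi)\ge cD(t)$ for $t\ge2$.
\item[\rm(iii)] Let $w,T$ correspond to $\psi\in\Phi$ with $\psi(v)=o(v)$. Let $\Lambda\ge1$ be continuous, non-decreasing and submultiplicative, and let $R$ decrease to $0$. Suppose that for some $\beta>0$ and all large $t$
\begin{equation}\label{reverse}
\frac{w(t+\beta T(t))}{w(t)}\ge\frac1{1-\eps},\qquad w(t)\Lambda(t)R(\beta T(t))\ge c.
\end{equation}
One can have $V=0$, \textbf{C} with $\Lambda$, \textbf{B2} with $CR$, and $\sup_x\W(P_t(x,\cdot),\pi)\ge c/w(t)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Each example has an absorbing point $o$, so that $\pi=\delta_o$, and $\theta(x,y)\le\rho(x,o)+\rho(y,o)$. To check \eqref{partial}, it suffices to show that $\rho(X_t,o)\le R(t)/2$ with probability at least $\eps$ from each point of the level set. One then takes a normalized product of two such pieces.

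(i) We make many rare excursions end at the same moment, a device similar to that of \cite{PR}. Let $G=G_\phi$. Since $\int^\infty du/G(u)=\infty$, we can choose $0=t_0<t_1<\dots$ and continuous functions $j_n\ge0$, supported in $(t_{n-1},t_n-n)$, with
\[
j_n(u)\le1/G(t_n-u),\qquad\int j_n(u)\,du=\log(1/\eps).
\]
Let $E=[0,\infty]\times(\R\cup\{\infty\})$, where the second factor is a circle, and let $o=(\infty,\infty)$. The process follows the flow $(u,s)\mapsto(u+t,s-t)$. At rate $j_n(u)$ its second coordinate is reset to $t_n-u$. The total rate is continuous and vanishes as $u\to\infty$, so the process is Feller.

Put $V(u,s):=G(s\vee0)$ and $V(u,\infty):=1$. The flow decreases $V$ at speed $\phi(V)$ when $V>1$, and the resets add at most $1$ to its drift. So \eqref{Lyap} holds with $K=1+\phi(1)$.

Start from $(u,s)$ in a level set. Then $(u+t,s-t)\to o$ uniformly, which settles the case $u=\infty$. For $u<\infty$ let $k\ge1$ minimize $|t_k-u-t|$. Then $|t_n-u-t|\ge k/2$ for $n\ne k$, and $k\to\infty$ as $t\to\infty$, uniformly in $u$. With probability at least $\eps$ there is no reset with index $k$, and on this event $X_t$ is uniformly close to $o$. This gives \textbf{B2}. But the process started at $(0,\infty)$ is at $(t_n,0)$ at time $t_n$ with probability $1-\eps$.

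(ii) Let $E=[-1,1]$ with the Euclidean metric, $o=0$ and $G=G_\phi$. Write $x\ne0$ as $\pm e^{-\kappa s}$. The \emph{countdown} $s$ decreases at unit speed until it reaches $0$. The particle then waits an exponential time of mean $1$ and \emph{dies}, that is, jumps to $o$. While $x>0$ and $s>0$, two independent clocks also act on it. The first rings at rate $\alpha/(1+s)$ and kills the particle. The second rings at rate $1/G(s)$; it kills the particle with probability $\eps$ and otherwise changes its sign. Put $V(-e^{-\kappa s}):=G(s)$, and $V:=0$ on $[0,1]$. Then \eqref{Lyap} holds with $K=1$.

To check \textbf{C}, note that $|X_t|\le e^{\kappa t}|x|$. This suffices whenever $|x|+|y|\le C|x-y|$. So let $x,y$ have the same sign and countdowns with $|s_x-s_y|\le1$. The jump rates have bounded variation in $s$. Hence the two particles can be made to jump together, except with probability $C|s_x-s_y|$. Their mean distance at time $t$ is then at most
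\[
e^{\kappa t}|x-y|+C|s_x-s_y|e^{\kappa t}(|x|+|y|)\le Ce^{\kappa t}|x-y|.
\]
This gives \textbf{C} and the Feller property.

To check \textbf{B2}, note that a particle with bounded countdown is dead with probability at least $\eps$ after a bounded time. This covers the negative points of a level set and all points with $1+s<Q$. Now let $x>0$, $1+s\ge Q$ and $s':=(s-t)_+$. If $1+s<Q(1+s')$, then $t<(Q-1)(1+s')$, and $|X_t|\le e^{-\kappa s'}\le e^{\kappa-\lambda t}$. Otherwise the first clock rings by time $t$ with probability
\[
1-\Bigl(\frac{1+s'}{1+s}\Bigr)^\alpha\ge1-Q^{-\alpha}=\eps .
\]
Whether or not the second clock rings, the particle is then dead with conditional probability at least $\eps$.

Finally, start at $x=e^{-\kappa t}$. A surviving particle is at $\pm1$ at time $t$. Since $G(s)\asymp(1+s)^{p+1}$, the second clock stays silent with probability bounded away from $0$. Splitting according to the time of the sign change, if there is one, gives
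\[
\W(P_t(x,\cdot),\pi)\ge c(1+t)^{-\alpha}+c\int_0^t\Bigl(\frac{1+s}{1+t}\Bigr)^\alpha\frac{ds}{G(s)}\ge cD(t).
\]

(iii) Let $E=[0,1]$, $o=0$ and $\theta(x,y)=(x+y)\I(x\ne y)$. Use the countdown of part (ii), with position
\[
\chi(s):=\frac{w(0)\Lambda(0)}{w(s)\Lambda(s)}
\]
and a single clock that kills at rate $w'(s)/w(s)$. This process is Feller. Start from $x=\chi(s)$ and put $s':=(s-t)_+$. The particle survives to time $t$ with probability at most $w(s')/w(s)$, with equality if $t\le s$. Taking $s=t$ gives the lower bound. Also $\E X_t\le x\Lambda(s)/\Lambda(s')\le\Lambda(t)x$, which gives \textbf{C}.

It remains to check \textbf{B2}. Let \eqref{reverse} hold on $[s_0,\infty)$, where $s_0>0$. Suppose first that $s'\ge s_0$. If $t\ge\beta T(s')$, the particle is dead with probability at least $\eps$. If not, then $X_t\le\chi(s')\le CR(\beta T(s'))\le CR(t)$. Suppose now that $s'<s_0$. If $s\ge s_0+\beta T(s_0)$, the particle is again dead with probability at least $\eps$. Otherwise $s$ is bounded, and the same holds after a bounded time. Bounded times are absorbed in $C$, because $R>0$ by \eqref{reverse} and $T(t)\to\infty$.
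\end{proof}

\begin{Remark}
Deleting the second clock in (ii) gives an example on $[0,1]$ with $V=0$ and rate $t^{-\alpha}$. So for linear $\phi$ and exponential $R$ and $\Lambda$, the optimal rate is $t^{-\alpha}$, whereas under \textbf{A} it is exponential.

Bounded $\Lambda$ is an intermediate case. Let $\phi$ be linear, $R(t)=Ce^{-\lambda t}$ and $\psi(v)=b^2v/(2\log(e^2+v))$. Then $\log w(t)\sim b\sqrt t$, $T(t)\sim2\sqrt t/b$ and $w(t+\beta T(t))/w(t)\to e^\beta$. By Theorems~\ref{T:rate} and~\ref{T:opt}(iii), the rate $e^{-b\sqrt t}$ holds for every $b<\sqrt{2\lambda\log(1/(1-\eps))}$, and may fail for every larger~$b$.
\end{Remark}

\appendix
\section*{Appendix. Consequences of the Lyapunov condition}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
\renewcommand{\theTheorem}{A.\arabic{Theorem}}\setcounter{Theorem}{0}

Estimates of the following kind are familiar from \cite{DFG,Bu,DFM}. We derive the forms used above directly from \eqref{Lyap}, with no assumption on trajectories. The truncation is close to the interpolation argument of \cite{CM}.

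\begin{Lemma}\label{L:A}
Let \eqref{Lyap} hold. Write $G=G_\phi$, $w=w_\phi$ and $g_\sigma:=1\wedge(V/G(\sigma))$.
\begin{itemize}
\item[\rm(i)] $P_tg_\sigma\le g_{\sigma+t}+K\int_\sigma^{\sigma+t}du/G(u)$ for all $\sigma,t\ge0$.
\item[\rm(ii)] Every IPM $\pi$ satisfies $\pi(g_\sigma)\le K/w(\sigma)$.
\item[\rm(iii)] Let $h,M_0>0$ satisfy $\phi(M_0)>2K(1+h\phi(M_0)/M_0)$. Let $(X_n,Y_n)$ be a Markov chain whose kernel at each $(x,y)$ couples $P_h(x,\cdot)$ and $P_h(y,\cdot)$. Put $\tau:=\min\{n\ge0:V(X_n)\vee V(Y_n)\le M_0\}$. Then
\[
\P_{x,y}(h\tau>m)\le C\,\frac{V(x)+V(y)}{G(cm)},\qquad m\ge0 .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
Put $v_M:=1\wedge(V/M)$. Concavity gives $\phi(V)\ge\phi(M)v_M$. By Jensen's inequality, $P_uv_M\le v_M+Ku/M$, so $P_sv_M\ge P_hv_M-Kh/M$ for $s\le h$. Inserting these bounds in \eqref{Lyap} gives, for all $h,M>0$,
\begin{equation}\label{A1}
P_hV+h\phi(M)P_hv_M\le V+Kh\bigl(1+h\phi(M)/M\bigr).
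\end{equation}

(i) Since $Mv_M\le V$ and $v_M\le1$, \eqref{A1} yields $P_hv_M\le v_{M+h\phi(M)}+Kh/M$. Iterate this $n$ times with $h=t/n$, starting from $M=G(\sigma)$. The successive levels form the Euler scheme for $G'=\phi(G)$, and $\phi$ is Lipschitz on $[1,\infty)$. Let $n\to\infty$.

(ii) Put $u:=\int_0^1P_s(\phi\circ V)\,ds$. Invariance and \eqref{Lyap} give $\pi(V\wedge M)\le\pi((V+K-u)\wedge M)$. Therefore
\[
\pi\bigl((V+K)\wedge M-(V+K-u)\wedge M\bigr)\le K.
\]
By Fatou's lemma, $\pi(\phi(V))=\pi(u)\le K$. It remains to use $g_\sigma\le\phi(V)/w(\sigma)$.

(iii) Put $K':=Kh(1+h\phi(M_0)/M_0)$, so that $h\phi(M_0)>2K'$. Choose $b\in(0,1)$ with
\[
(1-b)h\phi(M_0)\ge2K'\bigl(1+bh\phi(M_0)/M_0\bigr).
\]
Define $M_{n+1}:=M_n+bh\phi(M_n)$ and $U_n:=v_{M_n}+(2K'/M_n)v_{M_0}$. Add \eqref{A1} at the levels $M_n$ and $M_0$, with weights $b$ and $1-b$. As $\phi(M)/M$ is non-increasing, we get
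\[
M_{n+1}P_hU_n\le M_{n+1}P_hv_{M_n}+(1-b)h\phi(M_0)P_hv_{M_0}\le V+K'.
\]
We claim that $p_n(x,y):=\P_{x,y}(\tau>n)\le(V(x)+V(y)+2K')/M_n$. This is clear for $n=0$. Suppose it holds for $n$. We have $p_n\le1$, and $p_n$ vanishes unless $v_{M_0}(x)+v_{M_0}(y)\ge1$. Hence $p_n(x,y)\le U_n(x)+U_n(y)$. Then $p_{n+1}(x,y)\le P_hU_n(x)+P_hU_n(y)$, which proves the claim.

Where $p_n\ne0$ we have $V(x)+V(y)>M_0$, so the term $2K'$ can be absorbed in the constant. Finally,
\[
H_\phi(M_{n+1})-H_\phi(M_n)\ge bh\,\frac{\phi(M_n)}{\phi(M_{n+1})}\ge bh\,\frac{M_n}{M_{n+1}}\ge c.
\]
Together with \eqref{T}, this gives $M_n\ge G(c(n+1))/C$. Take $n=\lfloor m/h\rfloor$.
\end{proof}

\end{document}
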